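\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mt*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\LL{{\mathbb L}}
\newcommand\VV{{\mathbb V}}
\newcommand\WW{{\mathbb W}}
\newcommand\cO{{\mathcal O}}
\newcommand\dd{{\rm d}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
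\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Sasakian structures on locally homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Sasakian manifold with the homotopy type of a compact aspherical locally homogeneous Riemannian manifold becomes locally homogeneous after a change of transverse K\"ahler potential. Its universal cover is then a twisted product of a bounded symmetric domain and a Heisenberg group. Similarly, a compact K\"ahler manifold with such a homotopy type carries a locally homogeneous K\"ahler metric. It follows that a compact quotient of a contractible Lie group by a discrete subgroup admits a Sasakian structure if and only if the group admits a left-invariant one. We also list the possibilities in dimension $5$ and determine the Sasakian $\alpha$-Einstein structures in the aspherical case.
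\end{abstract}

\maketitle

\section{Introduction}

The Reeb flow of a Sasakian manifold is transversely K\"ahler, and in the compact case this restricts the topology. A natural class on which to test the restriction is that of the compact locally homogeneous manifolds. It contains the quotients of Lie groups by cocompact lattices, the compact locally symmetric spaces, and the closed manifolds modelled on a geometry in the sense of Thurston.

In dimension $3$ the picture is complete. By Geiges \cite{Geiges} a compact Sasakian $3$-manifold is diffeomorphic to a quotient of $S^3$, of $\wt{\SL}(2,\R)$ or of the Heisenberg group $H_3$, and by Belgun \cite{Belgun} its structure is a deformation of a standard one.

In dimension $5$, Andrada, Fino and Vezzoni \cite{AFV} classified the Lie groups with a left-invariant Sasakian structure. Only two of them have compact quotients, namely $H_5$ and a solvable group $G_3=\R\ltimes(H_3\times\R)$. Invariant structures in higher dimensions were studied by Alekseevsky, Hasegawa and Kamishima \cite{AHK} for unimodular groups, and by Baues and Kamishima \cite{BK} on compact aspherical quotients.

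For structures which are not assumed invariant, the general results known to us concern solvable groups. Sasakian nilmanifolds are quotients of the Heisenberg group by Cappelletti-Montano, De Nicola, Marrero and Yudin \cite{CDMY}. This was extended, up to finite covers, to solvmanifolds by Kasuya \cite{Kasuya}, and to aspherical manifolds by De Nicola and Yudin \cite{DY}.

Here we treat arbitrary Sasakian structures on aspherical locally homogeneous manifolds, for all Lie groups and in all dimensions. No relation between the Sasakian structure and the locally homogeneous metric is assumed.

\begin{mt*}
Let $(M,\Phi,\alpha,\xi,g)$ be a compact Sasakian manifold which is homotopy equivalent to a compact aspherical locally homogeneous Riemannian manifold. Then
\begin{itemize}
\item the orbits of $\xi$ are closed, and a finite cover of $M$ is a bundle of Heisenberg nilmanifolds over a compact quotient of a bounded symmetric domain $D$ $($see Theorem $\ref{sasakifibration})$;
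\vspace{0.1cm}
\item for some basic function $\psi$, the Sasakian structure on $M$ with contact form $\alpha+2\,\dd^c\psi$ is locally homogeneous, and its universal cover is one of the spaces $D\times_J H_{2r+1}$ of $\S\ref{models}$ $($see Theorem $\ref{sasakihom})$;
\vspace{0.1cm}
\item the given structure is itself locally homogeneous if and only if $g$ has constant scalar curvature $($see Proposition $\ref{csc})$.
\end{itemize}
\end{mt*}

We allow $D$ to be a point, and we put $H_1=\R$. The letter $J$ denotes an equivariant holomorphic map from $D$ to a Siegel space. It can be non-constant from dimension $7$ on.

The main step is the K\"ahler counterpart of this statement. \emph{A compact K\"ahler manifold which is homotopy equivalent to a compact aspherical locally homogeneous Riemannian manifold carries a locally homogeneous K\"ahler metric for its given complex structure} (see Theorem \ref{kahlerhom}). The two extreme cases were known. For nilmanifolds and solvmanifolds the result is due to Benson and Gordon \cite{BeG}, Hasegawa \cite{Ha1,Ha2}, and Baues and Cort\'es \cite{BC}. For locally symmetric spaces it comes from the work of Siu \cite{Siu}, Jost and Yau \cite{JY}, Mok \cite{Mok}, and Carlson and Toledo \cite{CT}. Between these extremes, Wall \cite{Wall} studied geometric structures on complex surfaces, and Jost and Yau \cite{JY2} studied the rigidity of Kuga fibre varieties, where the model is K\"ahler from the start.

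The theorems on locally symmetric spaces give us a holomorphic map onto a quotient of $D$. The difficulty is that this map is not known to be a submersion and its fibres are not known to be aspherical, so the theorems on solvmanifolds do not apply to them. We show that a holomorphic map from an aspherical compact K\"ahler manifold to an aspherical projective manifold, which is onto on fundamental groups with polycyclic kernel, is a smooth torus fibration up to finite covers (see Theorem \ref{fibration}). This is a case of a question of Fern\'andez de Bobadilla and Koll\'ar \cite{FK}. In the Sasakian case one must also control the Euler class of the Reeb flow.

As a consequence, a compact quotient of a contractible Lie group $G$ by a discrete subgroup admits a Sasakian structure if and only if $G$ admits a left-invariant one (see Corollary \ref{groups}). In dimension $5$, dropping invariance adds exactly one group to the list of \cite{AFV}, namely $\SU(2)\times\R^2$ (see Corollary \ref{groups5}). Moreover, every Sasakian $\alpha$-Einstein structure on a manifold as in the Main Theorem is locally homogeneous (see Theorem \ref{einstein}).

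Asphericity cannot be omitted, since spheres carry Sasakian structures with non-closed Reeb orbits. In the non-aspherical case we only obtain a necessary condition (see Proposition \ref{nonaspherical}), which suffices to list the universal covers in dimension $5$.

\section{Preliminaries}

\subsection{Sasakian structures}

We refer to \cite{BG} for the following facts. Let $(\Phi,\alpha,\xi,g)$ be a Sasakian structure on a connected manifold $M$ of dimension $2n+1$. The foliation defined by the Reeb field $\xi$ has a transverse K\"ahler form $\omega$, with $\dd\alpha=2\omega$. If $\psi$ is a basic function and $\omega+\dd\dd^c\psi$ is positive, then $\alpha+2\,\dd^c\psi$ is the contact form of a Sasakian structure with the same Reeb field and the same transverse complex structure.

If $M$ is compact, the closure of the Reeb flow is a torus. The structure is \emph{quasi-regular} if this torus is a circle. Every compact Sasakian manifold also carries a quasi-regular Sasakian structure.

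A Riemannian, K\"ahler or Sasakian structure on a compact manifold is \emph{locally homogeneous} if its lift to the universal cover has a transitive automorphism group. A manifold is \emph{aspherical} if its universal cover is contractible.

\subsection{The homogeneous models}\label{models}

Let $(L,\Omega)$ be a real symplectic vector space of dimension $2r\geq0$. The Siegel space $\mathfrak S(L,\Omega)$ consists of the complex structures $I$ on $L$ for which $\Omega(\cdot,I\cdot)$ is an inner product. It is biholomorphic to a bounded convex domain. A holomorphic map $J\colon B\to\mathfrak S(L,\Omega)$ is the same as a variation of Hodge structure of type $(-1,0),(0,-1)$ on $L$, polarized by $\Omega$.

We write $B\times_JL$ for $B\times L$ with the complex structure which at $(z,v)$ is the direct sum of that of $T_zB$ and of $J_z$. It is integrable, because $B\times_JL$ is the holomorphic vector bundle $L_\C/F^0$, in which constant sections are holomorphic. If $\omega_B$ is a K\"ahler form on $B$, then $\omega_B+\Omega$ is a K\"ahler form on $B\times_JL$.

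\begin{definition}
A \emph{Kuga domain} is a complex manifold $D\times_JL$, where $D$ is a bounded symmetric domain and the group
$$
\{(h,a)\in\Aut(D)^0\times\Sp(L,\Omega)\ :\ J_{hz}=aJ_za^{-1}\text{ for all }z\in D\}
$$
is transitive on $D$.
\end{definition}

Such maps $J$ were classified by Satake \cite{Satake}. If $\omega_D$ is an $\Aut(D)^0$-invariant K\"ahler form, the group above and the translations of $L$ preserve $\omega_D+\Omega$. Hence a Kuga domain is a homogeneous K\"ahler manifold.

Write $\omega_D=\dd\lambda$. The form $\dd t+\Omega(v,\dd v)+2\lambda$ defines a Sasakian structure on $D\times L\times\R=D\times H_{2r+1}$, which we denote by $D\times_JH_{2r+1}$. A principal $\R$-bundle with connection over a simply connected manifold is determined by its curvature. Therefore every holomorphic isometry of $D\times_JL$ lifts, and $D\times_JH_{2r+1}$ is a homogeneous Sasakian manifold.

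\begin{ex}
Let $\mathfrak o$ be an order in an indefinite quaternion division algebra over $\Q$, and let $\Lambda\subset\SL(2,\R)$ be a torsion-free subgroup of finite index in its group of units of norm one. The quotient of $D\times_J(\mathfrak o\otimes\R)$ by $\mathfrak o\rtimes\Lambda$, where $D$ is the disc, is the classical family of abelian surfaces over a compact Shimura curve. For suitable $\omega_D$ and $\Omega$ the class of $\omega_D+\Omega$ is integral. The associated circle bundle is a compact quotient of $D\times_JH_5$ with $J$ non-constant.
\end{ex}

\subsection{Lattices}

We say that a group is \emph{of Lie type} if a subgroup of finite index is isomorphic to a cocompact lattice in a connected Lie group. The fundamental group of a compact locally homogeneous Riemannian manifold is of Lie type, because the isometry group of the universal cover has finitely many components.

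More generally, we consider extensions
\begin{equation}\label{ext}
1\longrightarrow\Delta\longrightarrow\Gamma\longrightarrow\Lambda\longrightarrow1,
\end{equation}
where $\Delta$ is virtually polycyclic and $\Lambda$ is a cocompact lattice in a connected semisimple Lie group $G_s$ with trivial center and no compact factors. The group $G_s$ may be trivial. We denote by $K_s$ a maximal compact subgroup of $G_s$. By the Borel density theorem, $\Delta$ is the largest virtually solvable normal subgroup of $\Gamma$. In particular it is characteristic and contains the center. Subgroups of finite index in $\Gamma$ are again of the form \eqref{ext}. The next lemma is classical.

\begin{lemma}\label{lattice}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $G$ with radical $R$. Let $G_s$ be the product of the non-compact simple factors of the adjoint group of $G/R$, and let $A$ be the kernel of $G\to G_s$. Then $\Delta=\Gamma\cap A$ is cocompact in $A$, and $\Gamma$ is an extension \eqref{ext}.
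\end{lemma}

\begin{proof}
The closure of the image of $\Gamma$ in $G/R$ has solvable identity component \cite[Theorem 8.24]{Ra}. Since $A^0/R$ is compact, the same holds in $G/A^0$. There this component is normal by Borel density, hence trivial. So the image of $\Gamma$ in $G/A^0$ is a lattice, and so is its image in $G_s$ \cite[Corollary 5.17]{Ra}. It follows that $\Delta$ is cocompact in $A$. The group $\Gamma\cap A^0$ is discrete in a connected amenable Lie group, hence virtually polycyclic \cite{Milnor}. Finally, $A/A^0$ is finitely generated and abelian.
\end{proof}

\begin{lemma}\label{hull}
Assume in addition that $\Gamma$ is torsion-free and that $\Delta$ is nilpotent. Then there are a connected Lie group $\wh G$ and a continuous homomorphism $G\to\wh G$, with compact kernel and closed cocompact image, such that
\begin{enumerate}
\item[1.] $\Delta$ is a lattice in a closed, normal, simply connected nilpotent subgroup $N$ of $\wh G$;
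\item[2.] $G\to G_s$ factors through a surjection $\wh G/N\to G_s$ with compact kernel.
\end{enumerate}
In particular $\Gamma$ is a cocompact lattice in $\wh G$. If $G_s$ is trivial, then $\wh G=N\rtimes K$ with $K\subset\Aut(N)$ compact and connected.
\end{lemma}

\begin{proof}
The group $A$ is compactly generated and has polynomial growth. By \cite{Lo2} it has a largest compact normal subgroup. This subgroup is normal in $G$ and meets $\Gamma$ trivially, so we may divide by it.

We now use Losert's theorem \cite{Lo3}. A compactly generated locally compact group $A$ of polynomial growth without non-trivial compact normal subgroups is a closed cocompact subgroup of a group $\wh A=N\rtimes K$, where $N$ is simply connected nilpotent, $K\subset\Aut(N)$ is compact and $NA$ is dense. Any two such embeddings differ by a unique isomorphism.

By uniqueness, the action of $G$ on $A$ by conjugation extends to $\wh A$, and $a\in A$ acts by conjugation with $a$. The homomorphism $G\to\Aut(\wh A)$ has closed graph, again by uniqueness, so it is continuous. Hence
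$$
(\wh A\rtimes G)/\{(a^{-1},a):a\in A\}
$$
is a Lie group which contains $G$ as a closed cocompact subgroup, and $\wh A$ as a normal subgroup with quotient $G_s$. Let $\wh G$ be its identity component. The subgroup $N$ is the nilradical of $\wh A$, so it is normal in $\wh G$. By Auslander's theorem \cite{Au}, $\Delta\cap N$ is a lattice in $N$ and is the largest nilpotent normal subgroup of $\Delta$. Thus $\Delta\subset N$.
\end{proof}

\subsection{Hodge theory}

We shall use the following results.\begin{enumerate}
\item[(H1)] The cohomology of a compact K\"ahler manifold with coefficients in a polarized real variation of Hodge structure carries a real Hodge structure, which is functorial for holomorphic maps. The harmonic representative of a class of type $(p,q)$ has total type $(p,q)$ (Deligne, see \cite[\S2]{Zucker}).
\item[(H2)] A polarized real variation of Hodge structure on a smooth quasi-projective variety has semisimple monodromy. Its isotypic components are subvariations, and its invariant vectors form a Hodge substructure which does not depend on the point \cite{Deligne,Schmid}.
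\item[(H3)] If $F$ is compact K\"ahler and $\chi\colon\pi_1(F)\to\C^*$ is a character, then the dimension of $H^k(F,\C_{\chi|\chi|^t})$ does not depend on the real number $t>-1$. Indeed, by \cite[Lemma 2.2]{Simpson} this space is the Dolbeault cohomology of a Higgs line bundle $(\mathcal L,(1+t)\theta)$, and these Higgs bundles have isomorphic Dolbeault complexes.
\end{enumerate}

\section{Aspherical K\"ahler manifolds}

In this section we describe the aspherical compact K\"ahler manifolds whose fundamental group is an extension \eqref{ext}. We consider the kernel $\Delta$ first and the quotient $\Lambda$ afterwards.

\subsection{The polycyclic part}

Recall that a torsion-free virtually polycyclic group of Hirsch length $h$ is a Poincar\'e duality group of dimension $h$. The next proof combines the scaling of Higgs line bundles, used by Arapura in \cite{Arapura}, with an argument of Hasegawa \cite{Ha1}. In contrast with the theorem of Arapura and Nori on polycyclic K\"ahler groups \cite{AN}, nothing is assumed about the kernel of $\varphi$.

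\begin{prop}\label{domination}
Let $F$ be a compact K\"ahler manifold and let $\Delta$ be a torsion-free virtually polycyclic group of Hirsch length $h$. If a homomorphism $\varphi\colon\pi_1(F)\to\Delta$ induces a non-zero map $H^h(\Delta,\R)\to H^h(F,\R)$, then $\varphi^*$ is injective with coefficients in any $\R\Delta$-module, and $\Delta$ is virtually abelian.
\end{prop}

\begin{proof}
Some $y\in H_h(F,\R)$ is mapped to the fundamental class $[\Delta]$. Injectivity follows from the formula $\varphi_*(\varphi^*a\cap y)=a\cap[\Delta]$ and Poincar\'e duality.

The hypothesis is preserved if we replace $\Delta$ by a subgroup of finite index and $F$ by a component of the induced cover. By Mal'cev's theorem we may thus assume that $\Delta'=[\Delta,\Delta]$ is nilpotent. The abelian group $\Delta/\Delta'$ acts on the finite-dimensional space $(\Delta'/\Delta'')\otimes\C$, and we call its eigencharacters \emph{weights}. If $k\supset\C$ is a field and $\chi\colon\Delta\to k^*$ is a non-trivial character, then $H^*(\Delta/\Delta',k_\chi)=0$. Therefore
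\begin{equation}\label{weights}
H^1(\Delta,k_\chi)=\Hom_\Delta(\Delta'/\Delta'',k_\chi),
\end{equation}
and this space is non-zero exactly when $\chi$ is a weight.

Suppose that some weight $\chi$ is not unitary. Let $\cO$ be the ring of convergent power series in $t$, on which $\Delta$ acts through the character $\chi|\chi|^t$. The groups $H^*(F,\cO)$ are computed by a finite complex of free $\cO$-modules of finite rank. By (H3) the Betti numbers of this complex at $t=0$ are the generic ones. So $H^*(F,\cO)$ is torsion-free by the universal coefficient theorem, and hence so is its submodule $H^*(\Delta,\cO)$.

The character $\chi|\chi|^t$ depends on $t$, so it is not a weight. Applying \eqref{weights} to the field of fractions of $\cO$, we get $H^1(\Delta,\cO)=0$. The exact sequence
$$
H^1(\Delta,\cO)\longrightarrow H^1(\Delta,\C_\chi)\longrightarrow H^2(\Delta,\cO)\stackrel{t}{\longrightarrow}H^2(\Delta,\cO)
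$$
now gives $H^1(\Delta,\C_\chi)=0$, which contradicts \eqref{weights}.

Thus all weights are unitary. Their values are all the eigenvalues of certain integral matrices, so they have finite order by Kronecker's theorem. A subgroup of finite index containing $\Delta'$ then acts nilpotently on $\Delta'/\Delta''$, and it is nilpotent by P.~Hall's criterion.

We may therefore assume that $\Delta$ is a lattice in a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$. Its minimal model is $(\bigwedge\mathfrak n^*,\dd)$. Since $F$ is formal \cite{DGMS}, $\varphi^*$ is induced by a morphism of differential graded algebras
$$
\textstyle\mu\colon(\bigwedge\mathfrak n^*,\dd)\longrightarrow(H^*(F,\R),0).
$$
Every non-zero ideal of $\bigwedge\mathfrak n^*$ contains $\bigwedge^h\mathfrak n^*$, so $\mu$ is injective. From $\mu\circ\dd=0$ we get $\dd=0$, that is, $\mathfrak n$ is abelian.
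\end{proof}

\begin{lemma}\label{onto}
Let $f\colon X\to S$ be a continuous map between closed aspherical manifolds. Assume that $f_*\colon\pi_1(X)\to\pi_1(S)$ is onto, with virtually polycyclic kernel $\Delta$. Then $f$ is onto, and $\Delta$ has Hirsch length $\dim_\R X-\dim_\R S$.
\end{lemma}

\begin{proof}
The second assertion is the additivity of dimension in an extension of Poincar\'e duality groups. Put $\Gamma=\pi_1(X)$, $\Lambda=\pi_1(S)$ and $d=\dim_\R S$. The lift $\wt X/\Delta\to\wt S$ is proper, and the map it induces on compactly supported cohomology is the inflation $H^*(\Lambda,\R\Lambda)\to H^*(\Gamma,\R\Lambda)$. The $\Lambda$-modules $H^q(\Delta,\R)\otimes\R\Lambda$ are free, so the Hochschild--Serre spectral sequence is concentrated in the column $p=d$. Hence the generator of $H^d_c(\wt S,\R)$ has non-zero pull-back. This generator can be supported in any ball, so $f$ is onto.
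\end{proof}

\begin{theorem}\label{fibration}
Let $f\colon X\to S$ be a holomorphic map from an aspherical compact K\"ahler manifold to an aspherical projective manifold. Assume that $\Gamma=\pi_1(X)$ is mapped onto $\Lambda=\pi_1(S)$, with virtually polycyclic kernel $\Delta$. Then
\begin{enumerate}
\item[1.] $\Delta$ is virtually abelian, and becomes abelian on passing to finite covers of $X$ and $S$;
\item[2.] if $\Delta$ is abelian and $L=\Delta\otimes\R$, there is a biholomorphism $\wt X\cong\wt S\times_JL$ over $\wt S$, under which $\Gamma$ acts diagonally, by affine maps on $L$, and $\Delta$ acts by translations.
\end{enumerate}
In the latter case $f$ is a submersion whose fibres are the complex tori $(L,J_z)/\Delta$.
\end{theorem}

\begin{proof}
Let $\omega$ be a K\"ahler form on $X$. By Lemma \ref{onto}, $f$ is onto and $\Delta$ has Hirsch length $2r$, where $r=\dim_\C X-\dim_\C S$. Let $S^\circ\subset S$ be the Zariski open set of regular values, and let $F$ be the fibre over $s\in S^\circ$. We do not need $F$ to be connected.

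The inclusion of $F$ lifts to the aspherical manifold $\wt X/\Delta$. So $[\omega]_{|F}$ comes from $H^2(\Delta,\R)$, and its $r$-th power is non-zero on every component of $F$. By Proposition \ref{domination}, $\Delta$ is virtually abelian and $H^1(\Delta,\R)\to H^1(F,\R)$ is injective. Thus $\Delta$ is a Bieberbach group. If $\Delta_0$ is its translation lattice, then $\Delta/\Delta_0$ acts faithfully on $\Delta_0/3\Delta_0$. The kernel of $\Gamma\to\GL(\Delta_0/3\Delta_0)$ therefore meets $\Delta$ in $\Delta_0$, which proves the first item.

\smallskip

Assume now that $\Delta\cong\Z^{2r}$, and let $\LL$ be the local system on $S$ given by the $\Lambda$-module $L$. Over $S^\circ$, its dual $\LL^*$ is a local subsystem of $\VV=R^1f_*\R$, which is a real variation of Hodge structure of weight one, polarized by $\omega$. We claim that $\LL^*$ is a subvariation.

Let $\WW$ be the sum of the isotypic components of $\VV$ which meet $\LL^*$. By (H2), $\WW$ is a subvariation, $\LL^*$ is a direct summand of the local system $\WW$, and the monodromy of $\WW$ factors through $\Lambda$. The period map of $\WW$ is thus defined on the preimage of $S^\circ$ in $\wt S$, and takes values in a bounded convex domain. By the Riemann extension theorem and the maximum principle it extends to a map from $\wt S$ into the same domain. Hence $\WW$ extends to a polarized variation on $S$. Denote by $W$ its fibre at $s$.

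By (H1), the restriction
$$
{\rm res}\colon H^1(X,f^*\WW^*)\longrightarrow\Hom(W,H^1(F,\R))
$$
is a morphism of Hodge structures. It factors through the first map of the exact sequence
$$
H^1(\Gamma,W^*)\longrightarrow\Hom_\Lambda(W,L^*)\longrightarrow H^2(\Lambda,W^*)\longrightarrow H^2(\Gamma,W^*).
$$
Since $X$ and $S$ are aspherical, the last map is $f^*$. It is injective by the projection formula $f_*(f^*a\cup[\omega]^r)=(\int_F\omega^r)\,a$. So the image of ${\rm res}$ is $\Hom_\Lambda(W,L^*)$, which is therefore a Hodge substructure of $\Hom(W,H^1(F,\R))$. The evaluation
$$
\Hom_\Lambda(W,L^*)\otimes W\longrightarrow H^1(F,\R)
$$
is then a morphism of Hodge structures. Its image is $L^*$, because $L^*$ is a direct summand of $W$. This holds for every $s\in S^\circ$ and proves the claim. By continuity $\LL^*$ is a subvariation of $\WW$ on all of $S$. Dually, $\LL$ is a polarized variation of weight $-1$, given by complex structures $J_z$ on $L$, $z\in\wt S$.

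\smallskip

We now repeat the argument with $\LL^*$ in place of $\WW$. It gives a surjective morphism $H^1(X,f^*\LL)\to\End_\Lambda(L)$ of real Hodge structures of weight zero. The identity has type $(0,0)$, so it lifts to a real class of type $(0,0)$. By (H1) this class is represented by a closed real $1$-form
$$
\beta\in A^{1,0}(X,f^*\LL^{-1,0})\oplus A^{0,1}(X,f^*\LL^{0,-1}).
$$
In other words, $\beta\colon T_x\wt X\to(L,J_{\wt f(x)})$ is complex linear for every $x\in\wt X$. On $\wt X$ write $\beta=\dd\phi$, with $\phi\colon\wt X\to L$. Then
$$
\phi(\gamma x)=\gamma\cdot\phi(x)+c(\gamma),\qquad\gamma\in\Gamma,
$$
where $c$ is a cocycle with $c(\delta)=\delta$ for $\delta\in\Delta$. This formula defines an affine action of $\Gamma$ on $L$. The diagonal action on $\wt S\times_JL$ is holomorphic, free, proper and cocompact, and the map $(\wt f,\phi)$ is holomorphic and equivariant.

We obtain a holomorphic homotopy equivalence $X\to\Gamma\backslash(\wt S\times_JL)$ between compact complex manifolds of the same dimension. It has degree one. It has no fibre of positive dimension, since $[\omega]$ is a pull-back. Hence it is a biholomorphism.
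\end{proof}

The following normal form will allow us to remove the finite covers. Note that the class of $\omega$ restricts to a symplectic form $\Omega\in H^2(\Delta,\R)=\bigwedge^2L^*$, and that $J$ takes values in $\mathfrak S(L,\Omega)$.

\begin{prop}\label{normalform}
In the situation of Theorem $\ref{fibration}$, with $\Delta$ abelian, let $\Gamma'$ be a group of holomorphic isometries of $(\wt X,\omega)$ which contains $\Gamma$ with finite index and normalizes $\Gamma$ and $\Delta$. Then the biholomorphism $\wt X\cong\wt S\times_JL$ can be chosen so that $\Gamma'$ acts diagonally, by affine symplectic maps on $L$, and
$$
\omega=\omega_S+\Omega+\dd\dd^c\psi,
$$
where $\omega_S$ is a $\Gamma'$-invariant K\"ahler form on $\wt S$ and $\psi$ is a $\Gamma'$-invariant function.
\end{prop}

\begin{proof}
The contractible K\"ahler manifold $\wt S$ has no compact subvarieties of positive dimension. So the fibres of $\wt X/\Delta\to\wt S$ are the maximal connected compact analytic subsets, and $\Gamma'$ permutes them. A biholomorphism of complex tori is affine, with linear part determined by the action on homology. Hence $\Gamma'$ normalizes the holomorphic action of the torus $T=L/\Delta$ on $\wt X/\Delta$.

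Let $\bar\omega$ be the average of $\omega$ over $T$. It is a $\Gamma'$-invariant K\"ahler form, equal to $\Omega$ on every fibre. Averaging is an idempotent endomorphism of the de Rham complex of $X$. It is a quasi-isomorphism over each contractible open subset of $S$, hence globally by Mayer--Vietoris, and so it induces the identity in cohomology. The $\dd\dd^c$-lemma gives $\omega=\bar\omega+\dd\dd^c\psi$, and we may average $\psi$ over $\Gamma'/\Gamma$.

Let $\beta'\colon T\wt X\to L$ be the $\bar\omega$-orthogonal projection onto the vertical space. It is complex linear and $\Gamma'$-equivariant. It is also closed, because $\Omega(v,\beta')=\iota_v\bar\omega$ is closed for every $v\in L$. If $\phi'$ is a primitive of $\beta'$, then $(\wt f,\phi')$ is a biholomorphism onto $\wt S\times_JL$ under which $\Gamma'$ acts as stated. The form $\bar\omega-\phi'^*\Omega$ is closed, has the vertical vectors in its kernel, and equals $\bar\omega$ on $\ker\beta'$. So it is the pull-back of a K\"ahler form $\omega_S$.
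\end{proof}

\subsection{The semisimple part}

After passing to a subgroup of finite index, the lattice $\Lambda$ in \eqref{ext} is torsion-free and is the product of irreducible lattices $\Lambda_i\subset G_{s,i}$, where $G_s=\prod_iG_{s,i}$. We call $G_{s,i}$ a \emph{surface factor} if it is isomorphic to $\PSL(2,\R)$.

\begin{theorem}\label{kahlerfibration}
Let $X$ be an aspherical compact K\"ahler manifold whose fundamental group is an extension \eqref{ext}. Then $D=G_s/K_s$ is a bounded symmetric domain. After passing to a finite cover, $\Delta$ is abelian and $\Gamma\to\Lambda$ is induced by a holomorphic torus fibration
$$
f\colon X=\Gamma\backslash(D\times_JL)\longrightarrow S=\Lambda\backslash D
$$
as in Theorem $\ref{fibration}$. Here the action of $\Lambda$ on $D$ is the given one, except that on the disc belonging to a surface factor it may be replaced by another Fuchsian action of $\Lambda_i$.
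\end{theorem}

\begin{proof}
Assume that $\Lambda=\prod_i\Lambda_i$ is torsion-free, and let $D_i$ be the symmetric space of $G_{s,i}$. By the theorem of Eells and Sampson, $\Gamma\to\Lambda_i$ is induced by a harmonic map $u_i\colon X\to\Lambda_i\backslash D_i$. The product of the $u_i$ is onto by Lemma \ref{onto}, so each $u_i$ is a submersion at some point.

Carlson and Toledo \cite{CT} proved the following: if a harmonic map from a compact K\"ahler manifold to a locally symmetric space of non-compact type is a submersion at some point, then the target is locally Hermitian; if moreover it has no hyperbolic plane as a local factor, then the map is holomorphic for an invariant complex structure. So every $D_i$ is Hermitian. The simple factors of $G_{s,i}$ have isomorphic complexifications \cite{Margulis}, so it remains to consider $G_{s,i}=\PSL(2,\R)^k$.

The case $k\geq2$ goes back to \cite{JY,Mok}. In our situation one can argue as follows. Let $\rho\colon\Gamma\to\PSL(2,\R)$ be one of the $k$ projections, and let $\rho'\colon\Gamma\to\PSL(2,\C)$ be close to $\rho$. The preimage of $\Lambda_i$ in $\Gamma$ still has Zariski dense image under $\rho'$. Hence $\rho'$ is trivial on $\Delta$, and then on every $\Lambda_l$ with $l\neq i$. By Weil's local rigidity theorem for $\Lambda_i$, it is conjugate to $\rho$. By \cite[Lemma 4.5]{Simpson}, a reductive representation which is rigid in its Zariski closure underlies a complex variation of Hodge structure, so its Higgs field is nilpotent. For the corresponding component $w$ of the lift of $u_i$, with values in the disc, this means $\partial w\cdot\partial\bar w=0$. By real analyticity $w$ is holomorphic or antiholomorphic. Thus $u_i$ is holomorphic for an invariant complex structure.

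If $k=1$, then $\Gamma\to\Lambda_i$ is a surjection onto a surface group of genus at least two, with finitely generated kernel. By Catanese's theorem \cite{Catanese}, every such surjection is induced by a holomorphic map onto a compact Riemann surface with fundamental group $\Lambda_i$. We replace $u_i$ by this map.

The product of the $u_i$ is now a holomorphic map to the aspherical projective manifold $S$, and Theorem \ref{fibration} applies.
\end{proof}

\begin{theorem}\label{kahlerhom}
Let $X$ be an aspherical compact K\"ahler manifold whose fundamental group is of Lie type. Then $\wt X$ is biholomorphic to a Kuga domain, and $X$ carries a locally homogeneous K\"ahler metric.
\end{theorem}

\begin{proof}
By Lemma \ref{lattice} we may pass to a finite cover which is as in Theorem \ref{kahlerfibration} and whose fundamental group $\Gamma$ is a cocompact lattice in a connected Lie group. Lemma \ref{hull} applies with $N=L$, so the action of $\Lambda$ on $L$ extends to $\wh G/L$.

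Let $G^j$ denote the simple factors of $G_s$, and let $O^j$ be their symmetric spaces with the \emph{given} action of $\Lambda$. The image of $\wh G/L$ in $\GL(L)$ is a commuting product $G'C$, where $C$ is compact and $G'$ is locally isomorphic to $\prod_{j\in I}G^j$ for some index set $I$. Such a group is open in a real algebraic group. Let ${\bf P}\subset\Sp(L,\Omega)$ be the real Zariski closure of the image of $\Lambda$, and let $P$ be its identity component. By Borel density $P=G'C'$ with $C'$ compact. So ${\bf P}$ is reductive, and the symmetric space of $P$ is $O=\prod_{j\in I}O^j$. After a further finite cover, $\Lambda=\prod_i\Lambda_i$ and its image lies in $P$.

We recall the standard argument that $J(D)$ lies in one orbit of $P$. Put $h_z(t)=\cos t+J_z\sin t$ and fix $z_0\in D$. The group ${\bf P}$ is the pointwise stabilizer of the $\Lambda$-invariant tensors. By (H2), $h_z(t)$ preserves the space of these tensors, and its action there does not depend on $z$. Hence $h_z(t)$ normalizes ${\bf P}$, and $h_z(t)h_{z_0}(t)^{-1}\in{\bf P}$. The $h_z$ thus form a connected family of homomorphisms from the circle to the Lie group $P\cdot h_{z_0}(S^1)$, so they are all conjugate in it. This shows $J(D)\subset P\cdot J_{z_0}$. Conjugation by $J_{z_0}$ is a Cartan involution of $\Sp(L,\Omega)$, and $h_{z_0}$ normalizes $P$. So the orbit $P\cdot J_{z_0}$ is a totally geodesic complex submanifold of $\mathfrak S(L,\Omega)$, which we identify with $O$.

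We obtain $\Lambda$-equivariant holomorphic maps $J^j\colon D\to O^j$ for $j\in I$. If $G^j$ is not a surface factor, then $J^j$ and the projection $D\to O^j$ are equivariant harmonic maps for the same Zariski dense representation, so they coincide \cite{Corlette}. If $G^j=G_{s,i}$ is a surface factor, write $S=S'\times\Sigma$ with $\pi_1(\Sigma)=\Lambda_i$. Then $J^j$ descends to a holomorphic map $S\to\Lambda_i\backslash O^j$. This map is constant along $S'$, where it lifts to the disc. Along $\Sigma$ it has degree one, so it is a biholomorphism there.

It follows that $D\cong O\times D'$ and that $J$ is the projection onto $O$. The group $P\times\Aut(D')^0$ is transitive on $D$, and so $\wt X=D\times_JL$ is a Kuga domain.

Finally, we return to the original manifold $X$. We may take the finite cover to be Galois and apply Proposition \ref{normalform} with $\Gamma'=\pi_1(X)$. If $\omega_D$ is the Bergman form of $D$, then the homogeneous K\"ahler form $\omega_D+\Omega$ is invariant under $\pi_1(X)$.
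\end{proof}

\section{Aspherical Sasakian manifolds}

\subsection{The Reeb flow}

We use the theorem of Conner and Raymond \cite{CR}: if a torus acts effectively on a closed aspherical manifold $M$, then its fundamental group injects into the center of $\pi_1(M)$.

\begin{theorem}\label{sasakifibration}
Let $M$ be an aspherical compact Sasakian manifold, and assume that a subgroup of finite index in $\pi_1(M)$ is an extension \eqref{ext}. Then the Sasakian structure is quasi-regular. On a finite cover $M_1$ the Reeb flow defines a principal circle bundle
$$
M_1\longrightarrow X\stackrel{f}{\longrightarrow}S=\Lambda\backslash D
$$
over a K\"ahler manifold $X$ as in Theorem $\ref{kahlerfibration}$. The fibres of $M_1\to S$ are quotients of $H_{2r+1}$ by a lattice, whose center is generated by a Reeb orbit.
\end{theorem}

\begin{proof}
We may assume that $\Gamma=\pi_1(M)$ is an extension \eqref{ext}. Let $\Delta_{\rm nil}$ be the largest nilpotent normal subgroup of $\Delta$. It contains its centralizer in $\Delta$. Indeed, this is standard for solvable groups. In general it follows that the centralizer has center of finite index; being torsion-free it is then abelian, and so it lies in $\Delta_{\rm nil}$. The group $\Aut(\Delta_{\rm nil})$ is linear. By Selberg's lemma we may assume that the images of $\Gamma$ in $G_s$ and in $\Aut(\Delta_{\rm nil})$ are torsion-free.

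Suppose first that the structure is quasi-regular, and let $\ell$ be the minimal period of the Reeb flow. The lifted flow $\varphi_t$ on $\wt M$ commutes with $\Gamma$, and $\zeta=\varphi_\ell$ is a central element of $\Gamma$ of infinite order. So $\R$ acts freely and properly on $\wt M$. The quotient $\wt X$ is a contractible K\"ahler manifold, on which $Q=\Gamma/\langle\zeta\rangle$ acts properly and cocompactly by holomorphic isometries.

We claim that $Q$ is torsion-free. Let $\gamma^p=\zeta^k$ with $p$ prime. Then $\gamma$ lies in $\Delta$ and centralizes $\Delta_{\rm nil}$. So it belongs to the center of $\Delta_{\rm nil}$, which is a torsion-free abelian normal subgroup of $\Gamma$. Roots in this subgroup are unique, hence $\gamma$ is central in $\Gamma$. The diffeomorphism $\tau=\gamma\circ\varphi_{-k\ell/p}$ commutes with $\Gamma$ and satisfies $\tau^p=1$. By Smith theory its fixed set is a $\Z/p$-acyclic submanifold of $\wt M$. The quotient of this submanifold by $\Gamma$ has the same mod $p$ homology as $M$, which is non-zero in degree $\dim M$. Hence $\tau=1$, and $k\ell/p$ is a period of the Reeb flow. So $p$ divides $k$ and $\gamma\in\langle\zeta\rangle$, as claimed.

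Thus $M$ is a principal circle bundle over the aspherical compact K\"ahler manifold $X=Q\backslash\wt X$, and its real Euler class is a non-zero multiple of $[\omega]$. The group $Q$ is an extension of $\Lambda$ by $\Delta/\langle\zeta\rangle$, so Theorem \ref{kahlerfibration} applies. After a finite cover, $\Delta$ is a central extension of $\Z^{2r}$ by $\langle\zeta\rangle$ whose class is a non-zero multiple of the symplectic form $\Omega$. So $\Delta$ is a lattice in $H_{2r+1}$ with center $\langle\zeta\rangle$.

Now let the structure be arbitrary. We apply the above to some quasi-regular structure on $M$, and find that the center of $\pi_1(M)$ has rank one. By the theorem of Conner and Raymond, the closure of the given Reeb flow is a circle.
\end{proof}

\subsection{Local homogeneity}

Circle bundles over a locally homogeneous K\"ahler manifold need not be locally homogeneous, since their Euler class need not contain an invariant form. The next proof shows that it does when the fundamental group is of Lie type.

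\begin{theorem}\label{sasakihom}
Let $M$ be an aspherical compact Sasakian manifold whose fundamental group is of Lie type. Then there is a basic function $\psi$ on $M$ such that $\alpha+2\,\dd^c\psi$ defines a Sasakian structure with universal cover $D\times_JH_{2r+1}$, for some Kuga domain $D\times_JL$ and some invariant K\"ahler form $\omega_D$.
\end{theorem}

\begin{proof}
Let $M_1\to X\to S$ be as in Theorem \ref{sasakifibration}. Its conclusions pass to further finite covers. So we may assume that $M_1\to M$ is Galois and that $\Gamma=\pi_1(M_1)$ is a cocompact lattice in a connected Lie group. We keep the notation $\zeta$, $Q$ of the previous proof.

Lemma \ref{hull} gives a group $\wh G$ with $N=H_{2r+1}$. Let $Z\cong\R$ be the center of $N$, so that $N/Z=L$. The connected group $\wh G/N$ has no non-trivial continuous homomorphism to $\R$. Therefore $Z$ is central in $\wh G$, and $\wh G$ acts on $L$ with determinant one. Since $\Gamma\cap Z=\langle\zeta\rangle$, the group $Q=\pi_1(X)$ is a cocompact lattice in $\wh G/Z$. By the proof of Theorem \ref{kahlerhom}, $\wt X=D\times_JL$ is a Kuga domain.

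Let $\Gamma'$ be the image of $\pi_1(M)$ in the automorphism group of $\wt X=\wt M/\R$. By Proposition \ref{normalform},
$$
\omega=\omega_S+\Omega+\dd\dd^c\psi_1,
$$
where all three terms are $\Gamma'$-invariant. Let $e\in H^2(Q,\R)$ be the class of the central extension $\Gamma\to Q$. It is a non-zero multiple of $[\omega]$. Integration over the fibres of $f$ gives
\begin{equation}\label{push}
f_*(e^{r+1})=\kappa\,[\omega_S]\in H^2(\Lambda,\R),\qquad\kappa\neq0.
\end{equation}
Up to sign, $f_*$ is an edge map in the Hochschild--Serre spectral sequence of $Q\to\Lambda$. So the left hand side of \eqref{push} can be computed in any other torus bundle of aspherical manifolds which realizes this surjection.

Let $\wh K$ be a maximal compact subgroup of $\wh G$ mapping onto $K_s$, and consider the fibrations of contractible homogeneous spaces
$$
\wh G/\wh K\longrightarrow Y=\wh G/Z\wh K\longrightarrow\wh G/N\wh K=G_s/K_s.
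$$
The first is a principal $Z$-bundle. An invariant Riemannian metric gives an invariant connection on it, whose curvature $\sigma$ is a $\wh G$-invariant $2$-form on $Y$. After a normalization, $\sigma$ represents $e$ on $Q\backslash Y$. The fibres of the second map are the orbits of $L$, so $Q\backslash Y\to\Lambda\backslash G_s/K_s$ is a torus bundle. Since $\sigma$ is $L$-invariant, the fibre integral of $\sigma^{r+1}$ is its contraction with a fixed element of $\bigwedge^{2r}L$. That element is $\wh G$-invariant. Hence $[\omega_S]$ is represented by a $G_s$-invariant $2$-form on $G_s/K_s$.

Such a form is a linear combination of the Bergman forms $\omega_j$ of the irreducible factors. A change of the Fuchsian action on a surface factor does not change the line spanned by the corresponding class in $H^2(\Lambda,\R)$. Thus on $S$ we have
$$
[\omega_S]=[\omega_D],\qquad\omega_D=\sum_jc_j\,\omega_j.
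$$
Let $d_j$ be the complex dimension of the $j$-th factor. Pairing with the non-negative form $\omega_j^{d_j-1}\wedge\prod_{l\neq j}\omega_l^{d_l}$ shows that $c_j$ is positive and is determined by $[\omega_S]$. The group $\Gamma'$ permutes the $\omega_j$ and fixes $[\omega_S]$, so it preserves the K\"ahler form $\omega_D$.

By the $\dd\dd^c$-lemma on $S$ and averaging over $\Gamma'/Q$, we get a $\Gamma'$-invariant function $\psi$ on $\wt X$ with $\omega+\dd\dd^c\psi=\omega_D+\Omega$. It defines a basic function on $M$. The form $\alpha+2\,\dd^c\psi$ is a connection on $\wt M\to\wt X$ with curvature $2(\omega_D+\Omega)$, and this identifies $\wt M$ with $D\times_JH_{2r+1}$.
\end{proof}

\subsection{Compact quotients of Lie groups}

For left-invariant structures, the alternative in the next statement was obtained in \cite{AHK,BK}.

\begin{cor}\label{groups}
Let $G$ be a contractible Lie group of dimension $2n+1$ with a cocompact lattice $\Gamma$. Then $\Gamma\backslash G$ is homotopy equivalent to a compact Sasakian manifold if and only if $G$ admits a left-invariant Sasakian structure. In this case either $G\cong\wt{\SL}(2,\R)$, or $G$ is solvable and acts simply transitively on $H_{2n+1}$ by Sasakian automorphisms.
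\end{cor}

\begin{proof}
One implication is clear. For the other we may replace $\Gamma$ by a subgroup of finite index, and assume that $\Gamma=\pi_1(M_1)$ with $M_1\to X\to S$ as in Theorem \ref{sasakifibration}.

Since $G$ is contractible, its Levi factor is $\wt{\SL}(2,\R)^k$ for some $k\geq0$. The area forms of the $k$ discs give independent classes in $H^2(\Lambda,\R)$. They become exact on $\Lambda\backslash G_s$, so they vanish in $H^2(\Gamma\backslash G,\R)=H^2(M_1,\R)$. On the other hand $f^*$ is injective, and by the Gysin sequence the kernel of $H^2(X,\R)\to H^2(M_1,\R)$ is spanned by $[\omega]$. Hence $k\leq1$. If $k=1$, then $[\omega]$ is a pull-back from $S$, so $r=0$, $\dim G=3$ and $G\cong\wt{\SL}(2,\R)$. This group has a left-invariant Sasakian structure \cite{Geiges}.

If $k=0$, then $G$ is solvable and $\Gamma$ is a lattice in $H_{2n+1}$. Lemma \ref{hull} gives a proper homomorphism $G\to H_{2n+1}\rtimes K$ with $K$ compact and connected. The group $K$ fixes the center of the Heisenberg algebra and preserves a complement with a compatible complex structure. So it preserves a left-invariant Sasakian structure. Thus $G$ acts properly on $H_{2n+1}$ by Sasakian automorphisms. The action is free, because $G$ has no non-trivial compact subgroups. It is transitive, because the orbits are closed and have dimension $2n+1$.
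\end{proof}

\section{$5$-dimensional Sasakian manifolds}

We start with a necessary condition in the non-aspherical case, valid in every dimension.

\begin{prop}\label{nonaspherical}
Let $M_0$ be a compact locally homogeneous Riemannian manifold which is homotopy equivalent to a compact Sasakian manifold $M$. Then $\wt M_0$ is diffeomorphic to $E\times\R^d$, where $E$ is either a point or a compact simply connected homogeneous space with Euler characteristic zero.
\end{prop}

\begin{proof}
Write $\wt M_0=G/K_0$, where $G$ is the identity component of the isometry group, and let $K\supset K_0$ be a maximal compact subgroup. Then $G/K\cong\R^d$ and $\wt M_0\cong E\times\R^d$ with $E=K/K_0$. We may assume that $\Gamma=\pi_1(M)$ lies in $G$ and that $M$ is quasi-regular, of dimension $2n+1$. Let $\zeta\in\Gamma$ be the class of a generic Reeb orbit.

If $\zeta$ has finite order, a circle acts on $\wt M$ with finite stabilizers. Since $\wt M$ is homotopy equivalent to $E$, the real Gysin sequence shows that $E$ has Euler characteristic zero.

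If $\zeta$ has infinite order, the K\"ahler class of the orbifold $M/S^1$ is proportional to the pull-back of the class of the extension $\Gamma\to Q=\Gamma/\langle\zeta\rangle$. Its $n$-th power is non-zero, so $Q$ has real cohomological dimension $q\geq2n$. By Lemma \ref{lattice}, $Q$ is an extension \eqref{ext}, so $q$ is finite. The Hochschild--Serre spectral sequence then shows that $\Gamma$ has real cohomological dimension $q+1$. Since $\Gamma$ acts properly on $G/K$, we get $d\geq2n+1$, and $E$ is a point.
\end{proof}

\begin{theorem}\label{five}
Let $M$ be a compact Sasakian $5$-manifold which is homotopy equivalent to a compact locally homogeneous Riemannian manifold $M_0$. Then one of the following holds:
\begin{enumerate}
\item[1.] $\wt M_0$ is diffeomorphic to $S^5$, $S^2\times S^3$ or $S^3\times\R^2$;
\item[2.] $M$ is aspherical and, after a change of transverse K\"ahler potential, $\wt M$ is the homogeneous Sasakian $\R$-bundle over one of the Hermitian symmetric spaces
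$$
\C^2,\qquad\C{\rm H}^1\times\C,\qquad\C{\rm H}^1\times\C{\rm H}^1,\qquad\C{\rm H}^2.
$$
\end{enumerate}
All seven cases occur.
\end{theorem}

\begin{proof}
Suppose that $M_0$ is not aspherical. A closed simply connected manifold of dimension $2$ or $4$ has positive Euler characteristic. So the space $E$ of Proposition \ref{nonaspherical} is $S^3$ or has dimension $5$. In the latter case it is $S^5$, $S^2\times S^3$ or $\SU(3)/\SO(3)$ (see \cite{Geng}). The last manifold has $w_3\neq0$. This is a homotopy invariant condition, and it excludes almost contact structures.

If $M_0$ is aspherical, we apply Theorem \ref{sasakihom}, with $\dim_\C D+r=2$. It remains to see that $J$ is constant when $\dim_\C D=r=1$. In that case the $j$-invariant of the fibres of $f$ is a holomorphic function on the compact curve $S$, hence constant.

The cases are realized by $S^5$, by $S^2\times S^3$, by $T^2\times S^3$, and by circle bundles over abelian surfaces, products of curves and ball quotients. Here $T^2\times S^3$ is the unit sphere bundle of $\mathcal L\oplus\mathcal L$, for a negative line bundle $\mathcal L$ on an elliptic curve $T^2$. It is therefore the circle bundle of an ample class on $T^2\times\C{\rm P}^1$.
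\end{proof}

\begin{cor}\label{groups5}
A simply connected $5$-dimensional Lie group has a compact quotient by a discrete subgroup which admits a Sasakian structure if and only if it is isomorphic to $H_5$, to the group $G_3$ of \cite{AFV}, or to $\SU(2)\times\R^2$.
\end{cor}

\begin{proof}
Such a group $G$ is unimodular. If it is contractible, it has a left-invariant Sasakian structure by Corollary \ref{groups}. By the classification in \cite{AFV} it is then $H_5$ or $G_3$, and both have cocompact lattices. Otherwise its Levi factor is $\SU(2)$. This acts trivially on the $2$-dimensional radical, which is unimodular and hence abelian. The group $\SU(2)\times\R^2$ has the Sasakian quotient $S^3\times T^2$.
\end{proof}

\section{Sasakian $\alpha$-Einstein manifolds}

In this section $M$ is an aspherical compact Sasakian manifold of dimension $2n+1$ whose fundamental group is of Lie type. We show that a curvature condition makes the change of potential unnecessary.

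\begin{prop}\label{csc}
The Sasakian structure of $M$ is locally homogeneous if and only if $g$ has constant scalar curvature.
\end{prop}

\begin{proof}
One implication is clear. The scalar curvature of $g$ differs from the transverse one by a constant. So if it is constant, then $\omega$ and $\omega_D+\Omega$ are cohomologous K\"ahler forms of constant scalar curvature on the manifold $X$ in the proof of Theorem \ref{sasakihom}. By the uniqueness theorem of Berman and Berndtsson \cite{BB}, two such forms differ by a holomorphic automorphism. Hence $\wt M\cong D\times_JH_{2r+1}$.
\end{proof}

This completes the proof of the Main Theorem. Recall that the structure is \emph{$\alpha$-Einstein} if ${\rm Ric}_g=a\,g+b\,\alpha\otimes\alpha$ for constants $a,b$. Equivalently, the transverse K\"ahler metric is Einstein.

\begin{theorem}\label{einstein}
The Sasakian structure of $M$ is $\alpha$-Einstein if and only if $\wt M$ is either the Heisenberg group $H_{2n+1}$ with its standard structure, or the homogeneous Sasakian $\R$-bundle over a bounded symmetric domain with a multiple of the Bergman metric.
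\end{theorem}

\begin{proof}
Both models are transversely Einstein. Conversely, an $\alpha$-Einstein metric has constant scalar curvature, so $\wt M\cong D\times_JH_{2r+1}$ by Proposition \ref{csc}. If $r=0$, the Einstein condition says that $\omega_D$ is a multiple of the Bergman form. If $r>0$, then $c_1(X)$ vanishes on the fibres of $f$, which are tori with trivial normal bundle, while $[\omega]$ does not. Hence $X$ is Ricci-flat, and $\pi_1(X)$ is virtually abelian by the theorem of Cheeger and Gromoll. So $\Lambda$ is trivial and $D$ is a point.
\end{proof}

\end{document}
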